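\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A uniform characterization of highest weight crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}[1]{\tilde e_{#1}}
\newcommand{\F}[1]{\tilde f_{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ZERO}{\boldsymbol{0}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\begin{abstract}
We characterize the highest weight crystals of an arbitrary symmetrizable generalized Cartan matrix by Stembridge's basic axioms and one explicit family of confluence relations. For each pair of colors, the relations are indexed by the non-maximal vertices of the two fundamental crystals of rank two. In type $A^{(1)}_1$ they are thus indexed by strict partitions. This solves a problem of Tsuchioka, who asked whether the relations of types $A^{(1)}_1$ and $A^{(2)}_2$ can be written down uniformly.
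\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kashiwara crystals}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix (GCM) with a finite index set. We write $\alpha_i,h_i,\Lambda_i$ for the simple roots, simple coroots and fundamental weights, and $P^+$ for the set of dominant integral weights. Kashiwara \cite{Kas1} constructed the crystal $B(\lambda)$ of the integrable module of highest weight $\lambda\in P^+$, and the crystal $B(\infty)$ of the negative half of the quantum group. Their highest weight elements are denoted by $u_\lambda$ and $u_\infty$. Our conventions are those of \cite{Kas3}.

We study how to recognize $B(\lambda)$ from its graph. Axioms are known when $a_{ij}a_{ji}\le1$ for all $i\ne j$ \cite{Ste}, and when $a_{ij}a_{ji}\le2$ for all $i\ne j$ \cite{DKK,Tsu}. We give axioms for every $A$.

\subsection{Crystal graphs}
An $I$-colored directed graph $X$ is \emph{good} if, for each color, every vertex has at most one incoming and at most one outgoing arrow, and all monochromatic strings are finite. For an $i$-arrow from $y$ to $x$ we write $x=\F iy$ and $y=\E ix$, and we call $y$ a \emph{parent} of $x$. A missing neighbor is written $\ZERO$. Put
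\[
\ep_i(x)=\max\{a\mid \E i^ax\ne\ZERO\},\qquad \ph_i(x)=\max\{a\mid \F i^ax\ne\ZERO\}.
\]
A path is \emph{ascending} if it consists of steps $x\mapsto\E ix$. A \emph{maximum element} is a vertex that has no parent and is reached from every vertex by an ascending path.

\subsection{Stembridge's axioms and Tsuchioka's problem}
Every $B(\lambda)$ has the maximum element $u_\lambda$ and satisfies the following \cite{Ste}. In (S2) and (S3), $i\ne j$ and $\E ix\ne\ZERO$.
\begin{enumerate}
\item[(S1)] $X$ is good.
\item[(S2)] $\ph_j(\E ix)-\ep_j(\E ix)=\ph_j(x)-\ep_j(x)+a_{ji}$.
\item[(S3)] $\ep_j(\E ix)\ge\ep_j(x)$ and $\ph_j(\E ix)\le\ph_j(x)$.
\end{enumerate}
Together they give
\begin{equation}\label{eq:bound}
0\le\ep_j(\E ix)-\ep_j(x)\le-a_{ji}.
\end{equation}

The hard part is to say how two arrows that enter the same vertex close up. A \emph{confluence} at $x$ is a pair of ascending paths from $x$ that have different first steps, the same length and the same end. Lengths $2$ and $4$ suffice in the simply-laced case \cite{Ste}, and $2,4,5,7$ suffice in the doubly-laced case \cite{Ster}.

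At the end of his introduction, Tsuchioka \cite{Tsu} predicted that no finite list suffices for $A^{(1)}_1$ and $A^{(2)}_2$. He asked whether an infinite list can still be written down uniformly, in the manner of Jordan normal forms, or whether the problem is wild. We show that there is such a list in every type, and that it characterizes the crystals.

\subsection{The relations}\label{sec:rel}
Fix an ordered pair $(i,j)$ of distinct colors. For $n\in\mathbb Z$ put
\[
k_n=\begin{cases}i&(n\text{ even}),\\ j&(n\text{ odd}),\end{cases}
\qquad c_n=-a_{k_nk_{n+1}}.
\]
Let $N$ be the order of $s_is_j$ in the Weyl group. Thus $N=2,3,4,6,\infty$ according as $c_0c_1=0,1,2,3$ or $c_0c_1\ge4$. Define
\[
d_0=0,\qquad d_1=1,\qquad d_n=c_nd_{n-1}-d_{n-2}.
\]
Then $d_n>0$ for $1\le n<N$, and $d_N=0$ if $N<\infty$.

\begin{Def}
A sequence $\nu=(\nu_1,\dots,\nu_m)$ of positive integers is \emph{admissible} for $(i,j)$ if $1\le m<N$ and
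\[
1=\frac{\nu_1}{d_1}\ge\frac{\nu_2}{d_2}\ge\dots\ge\frac{\nu_m}{d_m}.
\]
We put $\nu_0=0$ and $|\nu|=\nu_1+\dots+\nu_m$.
\end{Def}

We also fix a sequence $r$ that depends only on $(c_0,c_1)$. Put $r_{-1}=0$ and $r_0=1$. For $1\le n<N$, put
\begin{itemize}
\item $r_n=c_nr_{n-1}-r_{n-2}$, if $N<\infty$;
\item $r_n=1$, if $c_0,c_1\ge2$;
\item $r_n=\min(c_n,2)$, in the remaining case $\{c_0,c_1\}=\{1,c\}$ with $c\ge4$.
\end{itemize}
In each case the $r_n$ are nonnegative, and
\begin{equation}\label{eq:carrier}
r_n\ge1\quad(0\le n\le N-2),\qquad r_{n-2}+r_n\le c_nr_{n-1}\quad(1\le n<N).
\end{equation}

\begin{Def}\label{def:R}
Let $\nu$ be admissible for $(i,j)$, and let $x$ be a vertex of a good graph. Define
\begin{equation}\label{eq:path}
\begin{aligned}
x_0&=x,& x_n&=\E{k_n}^{\nu_n}x_{n-1}&&(1\le n\le m),\\
z_0&=x_m,& z_{n+1}&=\E{k_n}^{r_n}z_n&&(0\le n<m).
\end{aligned}
\end{equation}
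We say that $x$ \emph{satisfies} $\R_{ij}(\nu)$ if none of these is $\ZERO$ and the following hold.
\begin{enumerate}
\item[(R1)] $\ep_{k_n}(x_n)=\ep_{k_n}(x_m)$ for $0\le n\le m$.
\item[(R2)] $\ph_{k_n}(z_n)=\ph_{k_n}(z_0)$ for $0\le n\le m$.
\item[(R3)] $z_m=\E{k_m}^{\nu_m}\bigl(\E{k_{m-1}}^{\nu_{m-1}+r_{m-1}}\cdots\E{k_1}^{\nu_1+r_1}\E{k_0}^{\nu_0+r_0}\bigr)x$.
\end{enumerate}
\end{Def}

Condition (R3) says that the two zigzags $\nu$ and $r$ lead to the same vertex whether they are performed one after the other or superposed. The first path starts with $\E j$ and the second with $\E i$. So (R3) is a confluence at $x$, of length $|\nu|+r_0+\dots+r_{m-1}$.

Condition (R1) lets us read $\nu$ off the graph. Put $\mu_i=\ep_i(x)$ and $\mu_j=\ep_j(x)-1$. Starting with $j$ and alternating colors, climb the $k$-string until $\ep_k=\mu_k$, and stop when there is nothing to climb. The numbers of steps are $\nu_1,\dots,\nu_m$. In particular, $x$ satisfies $\R_{ij}(\nu)$ for at most one $\nu$.

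\subsection{The main results}
Our only further axiom is the following.
\begin{enumerate}
\item[(C)] If $i\ne j$ and $\E ix\ne\ZERO\ne\E jx$, then, after exchanging $i$ and $j$ if necessary, $x$ satisfies $\R_{ij}(\nu)$ for some admissible $\nu$.
\end{enumerate}

\begin{Thm}\label{thm:main}
Let $A$ be any symmetrizable GCM, and let $X$ be an $I$-colored directed graph. The following are equivalent.
\begin{enumerate}
\item $X$ is isomorphic to $B(\lambda)$ for some $\lambda\in P^+$.
\item $X$ satisfies \textup{(S1), (S2), (S3), (C)} and has a maximum element $u$.
\end{enumerate}
In this case $\langle h_i,\lambda\rangle=\ph_i(u)$ for all $i$, and the isomorphism is unique.
\end{Thm}

The second theorem identifies the list of relations and shows that it is sharp. Call $\nu$ \emph{concave} if $\nu_{n-2}+\nu_n\le c_n\nu_{n-1}$ for $2\le n\le m$.

\begin{Thm}\label{thm:list}
Let $I=\{i,j\}$.
\begin{enumerate}
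\item The admissible sequences for $(i,j)$ are in bijection with the vertices of $B(\Lambda_j)$ other than $u_{\Lambda_j}$. The vertex corresponding to $\nu$ has weight $\Lambda_j-\sum_n\nu_n\alpha_{k_n}$.
\item A vertex of $B(\lambda)$ with two parents satisfies exactly one of the relations $\R_{ij}(\nu)$, $\R_{ji}(\nu')$. The only possible exception is that $N<\infty$ and it satisfies one of each kind, both with $m=N-1$.
\item Each relation is satisfied by some vertex of some $B(\lambda)$.
\item If $N=\infty$ and $\nu$ is admissible and concave, then the vertex in \textup{(3)} can be chosen so that every confluence at it has length at least $|\nu|+m$.
\end{enumerate}
\end{Thm}

When $a_{ij},a_{ji}\le-2$, the bound in (4) is exactly the length of $\R_{ij}(\nu)$. Since $(d_1,\dots,d_m)$ is admissible and concave, (4) also shows that an infinite list is unavoidable whenever $N=\infty$.

In the examples, a word lists the colors in the order in which the operators are applied.

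\begin{Ex}
In type $A^{(1)}_1$ we have $d_n=n$ and $r_n=1$ for $n\ge0$. An admissible sequence begins with $1,2,\dots,l$ for some $l\ge1$ and then decreases weakly. These are exactly the sequences of column lengths of shifted Young diagrams. So, for each order of the two colors, there is one relation for each nonempty strict partition $\pi$. Its length is $|\pi|+\pi_1$.
\[
\begin{array}{c|c|l}
\pi&\nu&\text{relation (R3)}\\ \hline
(1)&(1)&j\cdot i=i\,j\\
(2)&(1,1)&j\,i\cdot i\,j=i\,j^2\,i\\
(2,1)&(1,2)&j\,i^2\cdot i\,j=i\,j^2\,i^2\\
(3)&(1,1,1)&j\,i\,j\cdot i\,j\,i=i\,j^2\,i^2\,j\\
(3,1)&(1,2,1)&j\,i^2\,j\cdot i\,j\,i=i\,j^2\,i^3\,j\\
(3,2)&(1,2,2)&j\,i^2\,j^2\cdot i\,j\,i=i\,j^2\,i^3\,j^2
\end{array}
\]
\end{Ex}

\begin{Ex}
In type $A^{(2)}_2$ there are two orders.
\[
\begin{array}{c|l|l}
(c_0,c_1)&d_1,d_2,\dots&r_0,r_1,\dots\\ \hline
(1,4)&1,1,3,2,5,3,7,4,\dots&1,2,1,2,1,\dots\\
(4,1)&1,4,3,8,5,12,7,\dots&1,1,2,1,2,\dots
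\end{array}
\]
In the first order, $\nu=(1,1,2)$ gives $j\,i\,j^2\cdot i\,j^2\,i=i\,j^3\,i^2\,j^2$.
\end{Ex}

\begin{Ex}
In finite type, the number of relations is the sum of the dimensions of the two fundamental modules, minus $2$. This gives $2,4,7,19$ for $A_1\oplus A_1,A_2,B_2,G_2$. For $A_2$ they are Stembridge's square and octagon, each in both orders. For $B_2$ their lengths are $2,4,5,7$ in one order and $2,5,7$ in the other. For $G_2$ they have length at most $16$.
\end{Ex}

\subsection{Variants of axioms}
The proof of Theorem \ref{thm:main} uses only the properties \eqref{eq:carrier} of $r$, with $r_{-1}=0$, $r_0=1$ and $r_n\ge0$. Any other such sequence may be used instead. The maximum element can be traded for a chain condition.

\begin{Cor}
An $I$-colored directed graph is a disjoint union of highest weight crystals if and only if it satisfies \textup{(S1), (S2), (S3), (C)} and has no infinite ascending path.
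\end{Cor}

\begin{proof}
By (C) and Newman's lemma \cite{New}, each connected component of such a graph has a maximum element. Apply Theorem \ref{thm:main} to each component. The converse is part of the same theorem.
\end{proof}

The relations also solve the word problem for paths. Hersh and Lenart \cite{HL} obtained results of this kind for the moves of Stembridge and Sternberg.

\begin{Cor}
Any two ascending paths from a vertex of $B(\lambda)$ to $u_\lambda$ are connected by moves that replace one side of \textup{(R3)} by the other, at a vertex satisfying that relation.
\end{Cor}

\begin{proof}
Use induction on the length. If the first steps agree, we are done. Otherwise take the relation given by (C), and prolong both of its sides by one path from $z_m$ to $u_\lambda$. Each given path shares its first step with one of the two new paths.
\end{proof}

\subsection{Comparison with previous studies}
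\subsubsection{Comparison with \cite{Ste}, \cite{Ster}, \cite{DKK} and \cite{Tsu}}
These papers treat $N\le4$. Stembridge and Tsuchioka list the relations one by one, and they impose axioms on descending paths as well as on ascending ones. Axiom (C) concerns ascending paths only, and it has the same form in all types. Our uniqueness proof follows their induction on depth. Two new facts take the place of the descending axioms. One is Proposition \ref{prop:rec}, which recognizes a relation from one of its sides. The other is that one of the two arrows entering a vertex attains the upper bound in \eqref{eq:bound}, which forces the gluing.

If all $a_{ij}a_{ji}\le3$, then (C) is local in the sense of \cite{Tsu}. Otherwise each relation is a finite condition, but their lengths are unbounded.

\subsubsection{Other characterizations}
Kashiwara and Saito \cite{KS} characterize $B(\infty)$ for all symmetrizable GCMs. Their criterion requires additional embeddings, which amount to a second crystal structure. Folding \cite{Kas4}, \cite[Chapter 5]{BS} reduces to the simply-laced case, but it requires an embedding into a larger graph. Theorem \ref{thm:main} uses only the given graph.

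Our main tool is the realization of $B(\infty)$ by integer sequences, due to Kashiwara \cite{Kas2} and Nakashima--Zelevinsky \cite{NZ}. The inequalities that define admissibility are those of the rank two string cone; see \cite{NZ,Lit}.

\subsection{Future directions}
Theorem \ref{thm:list}(4) treats one vertex for each concave sequence. We do not know whether, for $a_{ij},a_{ji}\le-2$, the relation in (C) is a shortest confluence at every vertex. It is also natural to look for a version of Theorem \ref{thm:main} for crystals of level zero, which have no maximum element.

\section{Proof of Theorem \ref{thm:main}: $B(\lambda)$ satisfies the axioms}\label{sec:ex}

\subsection{A reduction to rank two}
For $i\ne j$, each $\{i,j\}$-component of $B(\lambda)$ is a highest weight crystal for the corresponding GCM of rank two; see \cite[\S4]{Kas3}. So we assume $I=\{i,j\}$ in this section, and we use the notation of \S\ref{sec:rel}. We prove two propositions. The first gives (C), and the second is needed for uniqueness.

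\begin{Prop}\label{prop:ex}
Let $x\in B(\lambda)$ with $\E ix\ne\ZERO\ne\E jx$. After exchanging $i$ and $j$ if necessary, $x$ satisfies $\R_{ij}(\nu)$ for some admissible $\nu$, and $\ep_j(\E ix)=\ep_j(x)-a_{ji}$.
\end{Prop}

\begin{Prop}\label{prop:rec}
Let $x\in B(\lambda)$, and let $\nu$ be admissible for $(i,j)$. Suppose that no vertex in \eqref{eq:path} is $\ZERO$, that \textup{(R1)} holds for $1\le n\le m$, and that \textup{(R2)} holds. Then $x$ satisfies $\R_{ij}(\nu)$. In particular $\E ix\ne\ZERO$.
\end{Prop}

The hypotheses of Proposition \ref{prop:rec} involve only the values of $\ep$ and $\ph$ at $\E jx$ and above it.

\subsection{A realization of rank two highest weight crystals}
The \emph{string datum} of $y\in B(\infty)$ for the word $(k_0,k_1,\dots)$ is the sequence
\[
b_0=\ep_{k_0}(y),\qquad b_1=\ep_{k_1}(\E{k_0}^{b_0}y),\qquad\dots.
\]
Thus $y=\F{k_0}^{b_0}\F{k_1}^{b_1}\cdots u_\infty$. Fix an integer $T$. A \emph{position} is an integer $t\le T$, and its \emph{color} is $k_t$. Smaller positions are said to lie to the left. For a finitely supported sequence $y=(y(t))_{t\le T}$ put
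\[
\sigma_t(y)=y(t)+\sum_{s<t}a_{k_tk_s}\,y(s).
\]
A \emph{$k$-peak} of $y$ is a position of color $k$ at which $\sigma_t(y)$ is maximal among the positions of that color. Let $\delta_s$ be the unit vector at $s$, and let $*$ be Kashiwara's involution. We use the following known facts.

\begin{enumerate}
\item[(K1)] $B(\infty)$ can be identified with a set of finitely supported sequences of nonnegative integers, with $\wt y=-\sum_t y(t)\alpha_{k_t}$ and $\ep_k(y)=\max_{k_t=k}\sigma_t(y)$. If $\ep_k(y)>0$, then $\E ky=y-\delta_s$, where $s$ is the first (leftmost) $k$-peak. Also $\F ky=y+\delta_s$, where $s$ is the last $k$-peak. The sequence $(y(T),y(T-1),\dots)$ is the string datum of $y^*$ for the word $(k_T,k_{T-1},\dots)$. See \cite[Theorem 2.2.1]{Kas2} and \cite[\S2]{NZ}.
\item[(K2)] A finitely supported sequence $(b_n)_{n\ge0}$ of nonnegative integers is a string datum for $(k_0,k_1,\dots)$ if and only if $b_n=0$ for $n\ge N$ and the ratios $b_n/d_n$ decrease weakly for $1\le n<N$. This is \cite[Theorem 4.1]{NZ}, read through (K1).
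\item[(K3)] $B(\lambda)$ can be identified with the set of $y\in B(\infty)$ such that $\ep_k(y^*)\le\langle h_k,\lambda\rangle$ for all $k$. This preserves $\E k$ and $\ep_k$, and it shifts weights by $\lambda$. See \cite[Proposition 8.2]{Kas3}.
\end{enumerate}

In particular, if $N<\infty$, then every element vanishes at the positions $t\le T-N$. By (K2), a sequence $\nu$ of positive integers with $\nu_1=1$ is admissible if and only if $(0,\nu_1,\dots,\nu_m,0,\dots)$ is a string datum. Hence, for admissible $\nu$,
\begin{equation}\label{eq:string}
\ep_{k_{n-1}}\bigl(\F{k_n}^{\nu_n}\cdots\F{k_m}^{\nu_m}u_\infty\bigr)=0\qquad(1\le n\le m).
\end{equation}
By (K3), the same holds in every highest weight crystal in which this element is nonzero.

From now on we regard the vertices of $B(\lambda)$ as sequences. If $\E ky=y-\delta_s$, we say that this step \emph{fires} $s$. Put $\tau_t(y)=\sigma_t(y)+\langle h_{k_t},\wt y\rangle$, so that $\ph_k(y)=\max_{k_t=k}\tau_t(y)$. Firing $s$ has the following effect.
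\begin{equation}\label{eq:fire}
\begin{array}{c|ccc}
&t<s&t=s&t>s\\ \hline
\text{change of }\sigma_t&0&-1&-a_{k_tk_s}\\
\text{change of }\tau_t&a_{k_tk_s}&+1&0
\end{array}
\end{equation}
A \emph{run} is a succession of steps of one color. We note two consequences of \eqref{eq:fire}.
\begin{enumerate}
\item[(F1)] Just after $s$ is fired, it is the last peak of its color. So the positions fired in a run move weakly to the left.
\item[(F2)] Suppose that two vertices agree at all positions $\le s$, and that $s$ is the first $k$-peak of both. Then $\E k^a$ fires the same positions in both.
\end{enumerate}

\begin{Def}
We say that $i$ \emph{leads} at $x$ if $\ep_i(x),\ep_j(x)>0$ and the first $i$-peak of $x$ lies to the left of the first $j$-peak.
\end{Def}

For fixed $T$, exactly one color leads at a vertex with two parents. Exchanging $i$ and $j$ only shifts the labels of the positions by one.

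\subsection{Auxiliary lemmas}
Let $\mu=(\mu_i,\mu_j)$ be a pair of nonnegative integers, regarded as a dominant weight. For $y\in B(\lambda)$ put $y^\mu=u_\mu\otimes y$. It lies in $B(\mu)\otimes B(\lambda)$, which is a disjoint union of highest weight crystals \cite{Kas1}. The tensor product rule gives
\begin{equation}\label{eq:trunc}
\ep_k(y^\mu)=\max(0,\ep_k(y)-\mu_k),\qquad
\E k(y^\mu)=(\E ky)^\mu\quad\text{if }\ep_k(y)>\mu_k.
\end{equation}

\begin{Lem}\label{lem:right}
Let $x_n=\E{k_n}^{\nu_n}x_{n-1}$ with $\nu_n\ge1$ and $\ep_{k_n}(x_n)=\mu_{k_n}$ for $1\le n\le m$. Suppose $\ep_i(x_0)\le\mu_i$. Let $p_n$ be the leftmost position fired in the run from $x_{n-1}$ to $x_n$. Then $p_1<\dots<p_m$.
\end{Lem}

\begin{proof}
Let $1\le n<m$ and $k=k_{n+1}$. We have $\ep_k(x_{n-1})\le\mu_k$, and the $n$-th run does not change $\sigma_t$ for $t<p_n$. So $\sigma_t(x_n)\le\mu_k$ for all $t<p_n$ of color $k$. The next run does not increase these values, and it fires only positions where $\sigma_t>\mu_k$.
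\end{proof}

The next lemma explains (R2). It shows that the zigzag $r$ follows an alternating chain of peaks and detects its length.

\begin{Lem}\label{lem:wave}
Let $z_0\in B(\lambda)$ with $\ep_i(z_0)>0$. Let $t_0$ be its first $i$-peak. For as long as possible, let $t_n$ be the first $k_n$-peak of $z_0$ to the right of $t_{n-1}$. Suppose that $1\le n<N$ and that $t_0,\dots,t_{n-1}$ exist.
\begin{enumerate}
\item For $0\le l<n$, the vertex $z_{l+1}=\E{k_l}^{r_l}z_l$ is not $\ZERO$, and $t_l$ is the first $k_l$-peak of $z_l$.
\item If $t_n$ exists, then $\ph_{k_n}(z_n)=\ph_{k_n}(z_0)$. The converse holds if $n\le N-2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $M_l(t)$ be the number of steps of the run from $z_l$ to $z_{l+1}$ that fire a position $\ge t$, and put $M_{-1}=0$. We prove the lemma by induction on $n$, together with
\begin{equation}\label{eq:dom}
M_{n-2}(t)\le r_{n-2}\,\frac{M_{n-1}(t)}{r_{n-1}}\qquad\text{for all }t.
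\end{equation}
For $n=1$, both (1) and \eqref{eq:dom} are clear, because $r_0=1$. Assume (1) and \eqref{eq:dom} for $n$, and (2) for smaller indices. We prove (2) for $n$, and then (1) and \eqref{eq:dom} for $n+1$.

Put $\phi=\ph_{k_n}(z_0)$, and let $t$ have color $k_n$. We claim that
\[
\tau_t(z_{n-1})\le\phi+M_{n-2}(t).
\]
This is trivial for $n=1$. For $n\ge2$, the run from $z_{n-2}$ starts with $\ph_{k_n}=\phi$. After its first $M_{n-2}(t)$ steps we have $\tau_t\le\ph_{k_n}=\phi+M_{n-2}(t)$. By (F1), its remaining steps fire positions to the left of $t$, so they do not change $\tau_t$. This proves the claim.

The run from $z_{n-1}$ lowers $\tau_t$ by $c_nM_{n-1}(t)$. By \eqref{eq:dom} and \eqref{eq:carrier},
\begin{equation}\label{eq:deficit}
\tau_t(z_n)\le\phi-(c_nr_{n-1}-r_{n-2})\frac{M_{n-1}(t)}{r_{n-1}}\le\phi-r_n\frac{M_{n-1}(t)}{r_{n-1}}.
\end{equation}
All positions fired so far are $\le t_{n-1}$, so $\tau_t(z_n)=\tau_t(z_0)$ for $t>t_{n-1}$. Hence $\ph_{k_n}(z_n)=\phi$ if $t_n$ exists.

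Now let $n\le N-2$, so that $r_n\ge1$. For $t<t_{n-1}$ we have $M_{n-1}(t)\ge1$, and \eqref{eq:deficit} gives $\tau_t(z_n)<\phi$. So $\ph_{k_n}(z_n)=\phi$ only if $t_n$ exists, and in that case $t_n$ is the first $k_n$-peak of $z_n$. This proves (2).

Suppose that $n\le N-2$ and that $t_n$ exists. We have $\ph_{k_n}(z_{n-1})=\phi+r_{n-2}$ and $\ph_{k_n}(z_n)=\phi$. By (S2),
\[
\ep_{k_n}(z_n)=\ep_{k_n}(z_{n-1})+c_nr_{n-1}-r_{n-2}\ge r_n.
\]
So $z_{n+1}\ne\ZERO$, which gives (1) for $n+1$.

It remains to show that $M_n(t)\ge r_nM_{n-1}(t)/r_{n-1}$ for every position $t$. This is clear if $M_n(t)=r_n$. Otherwise, step number $M_n(t)+1$ of the run from $z_n$ fires a position $s<t$. Just before that step $s$ is a peak, and each earlier step of the run has added $2$ to $\tau_s$. Thus $\tau_s(z_n)+2M_n(t)=\phi+M_n(t)$. By \eqref{eq:deficit},
\[
M_n(t)=\phi-\tau_s(z_n)\ge r_n\frac{M_{n-1}(s)}{r_{n-1}}\ge r_n\frac{M_{n-1}(t)}{r_{n-1}}.\qedhere
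\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}\label{sec:pfex}
We show that the conclusion holds whenever $i$ leads at $x$. The step $\E i$ fires a position to the left of a $j$-peak, so $\ep_j(\E ix)=\ep_j(x)-a_{ji}$ by \eqref{eq:fire}.

\subsubsection{Condition \textup{(R1)}}
Put $\mu_i=\ep_i(x)$ and $\mu_j=\ep_j(x)-1$. Then $\ep_i(x^\mu)=0$ and $\ep_j(x^\mu)=1$. By (K2), the string datum of $x^\mu$ in its component is $(0,\nu_1,\dots,\nu_m,0,\dots)$ for an admissible $\nu$. By \eqref{eq:trunc}, the vertices $x_0,\dots,x_m$ of \eqref{eq:path} exist, and
\[
\ep_{k_n}(x_n)=\mu_{k_n}\quad(0\le n\le m),\qquad \ep_k(x_m)\le\mu_k\quad(k=i,j).
\]
Let $p_0$ be the first $i$-peak of $x$, and let $p_1,\dots,p_m$ be as in Lemma \ref{lem:right}. Since $\nu_1=1$, the position $p_1$ is the first $j$-peak of $x$. So $p_0<p_1<\dots<p_m$.

Consequently $x_m$ agrees with $x_n$ at all positions $\le p_n$. By (F1), $\sigma_{p_n}(x_m)=\sigma_{p_n}(x_n)=\mu_{k_n}$. Therefore $\ep_k(x_m)=\mu_k$ for both colors, which gives (R1). Moreover $p_0,\dots,p_m$ are peaks of $x_m$.

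\subsubsection{Condition \textup{(R2)}}
Apply Lemma \ref{lem:wave} to $z_0=x_m$. The peaks $p_n$ show that $t_0,\dots,t_m$ exist and that $t_n\le p_n$. Hence $z_1,\dots,z_m$ exist and (R2) holds.

\subsubsection{Condition \textup{(R3)}}
Put $\Pi_n=z_0-z_n$. This sequence is supported on positions $\le t_{n-1}$, where $t_{-1}=-\infty$. We claim that
\begin{align}
\E{k_n}^{\nu_n}(x_{n-1}-\Pi_n)&=x_n-\Pi_n&&(1\le n\le m),\label{eq:a}\\
\E{k_n}^{r_n}(x_n-\Pi_n)&=x_n-\Pi_{n+1}&&(0\le n<m).\label{eq:b}
\end{align}
Used alternately, starting from $x=x_0-\Pi_0$, these identities show that the sequences in them are vertices and that the right side of (R3) is $x_m-\Pi_m=z_m$.

Fix $n$. For $t>t_{n-1}$ of color $k_n$, the number $\gamma=\sigma_t(-\Pi_n)$ does not depend on $t$. The position $t_n$ is a peak of $z_0$. It is also a peak of $z_n$, since $\tau_{t_n}(z_n)=\tau_{t_n}(z_0)$ and (R2) holds. So $\ep_{k_n}(z_n)=\mu_{k_n}+\gamma$.

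Let $v$ be a vertex of the run from $x_{n-1}$ to $x_n$, with $v=x_0$ if $n=0$. Then $v$ agrees with $z_0$ at all positions $<p_n$. For $t$ of color $k_n$ we therefore have
\begin{equation}\label{eq:shift}
\sigma_t(v-\Pi_n)=
\begin{cases}
\sigma_t(z_n)\le\mu_{k_n}+\gamma&(t<t_{n-1}),\\
\sigma_t(v)+\gamma&(t>t_{n-1}).
\end{cases}
\end{equation}

If $v\ne x_n$, then the first $k_n$-peak $s$ of $v$ satisfies $s\ge p_n>t_{n-1}$ and $\sigma_s(v)>\mu_{k_n}$. By \eqref{eq:shift}, $s$ is also the first $k_n$-peak of $v-\Pi_n$, and its value there exceeds $\ep_{k_n}(z_n)\ge0$. So $\E{k_n}$ fires $s$ in both. This proves \eqref{eq:a}.

Now let $v=x_n$ with $n<m$. By \eqref{eq:shift}, all values of color $k_n$ in $x_n-\Pi_n$ are at most $\ep_{k_n}(z_n)$. Since $t_n\le p_n$, the sequences $x_n-\Pi_n$ and $z_n$ agree at all positions $\le t_n$. By Lemma \ref{lem:wave}(1), $t_n$ is then the first $k_n$-peak of both. Now (F2) gives \eqref{eq:b}.\qed

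\subsection{Proof of Proposition \ref{prop:rec}}\label{sec:pfrec}
Put $\mu_k=\ep_k(x_m)$. Since $z_1\ne\ZERO$, we have $\mu_i\ge1$. By (R1) for $n\ge1$ and \eqref{eq:trunc}, the vertex $x_m^\mu$ is a highest weight element and
\[
x^\mu=\F{k_1}^{\nu_1}\cdots\F{k_m}^{\nu_m}x_m^\mu.
\]
So $\ep_i(x^\mu)=0$ by \eqref{eq:string}, that is, $\ep_i(x)\le\mu_i$. Lemma \ref{lem:right} now gives positions $p_1<\dots<p_m$, and $p_1$ is the first $j$-peak of $x$. Define $t_0,t_1,\dots$ from $z_0=x_m$ as in Lemma \ref{lem:wave}. We show that $t_0<p_1$.

\emph{Case $m\le N-2$.} Here $T$ is arbitrary. By (R2) and Lemma \ref{lem:wave}(2), the positions $t_0,\dots,t_m$ exist. We prove $p_n\ge t_n$ for $1\le n\le m$ by descending induction. Suppose that $p_l\ge t_l$ for all $l>n$. Then $x_n$ and $x_m$ agree at all positions $\le t_n$, so
\[
\sigma_{t_n}(x_n)=\mu_{k_n}=\ep_{k_n}(x_n).
\]
Thus $t_n$ is a peak of $x_n$. By (F1), $p_n$ is the last $k_n$-peak of $x_n$, so $p_n\ge t_n$. In particular $p_1\ge t_1>t_0$.

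\emph{Case $m=N-1<\infty$.} Choose $T=N-1$, so that every vertex vanishes at the negative positions. By (R2) and Lemma \ref{lem:wave}(2), the positions $t_0<\dots<t_{N-2}\le N-1$ exist. The position $t_0$ is even, and it is nonnegative because $\sigma_{t_0}(x_m)=\mu_i>0$. Hence $t_0=0$. The position $p_1$ is odd and nonnegative, so $p_1>t_0$.

In both cases $x$ and $x_m$ agree at all positions $\le t_0$. So $\sigma_{t_0}(x)=\mu_i$. It follows that $\ep_i(x)=\mu_i$, which completes (R1), and that $i$ leads at $x$. By \S\ref{sec:pfex}, $x$ satisfies $\R_{ij}(\nu')$ for some $\nu'$. Since (R1) determines the sequence, $\nu'=\nu$.\qed

\section{Proof of Theorem \ref{thm:main}: Uniqueness}
Let $A$ be arbitrary again. Let $X$ satisfy (S1), (S2), (S3), (C) and have a maximum element $u$. Choose $\lambda\in P^+$ with $\langle h_i,\lambda\rangle=\ph_i(u)$ for all $i$, and put $B=B(\lambda)$. An isomorphism must send $u$ to $u_\lambda$, so there is at most one.

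The first step is a version of \cite[Proposition 1.2]{Ste}; see also \cite[\S3]{Tsu}.

\begin{Lem}
All directed paths from $u$ to a given vertex have the same length.
\end{Lem}

\begin{proof}
Say that $x$ has property $P_d$ if some directed path of length $d$ leads from $u$ to $x$. A vertex with $P_0$ has no parent. We show by induction on $d\ge1$ that every parent of a vertex $x$ with $P_d$ has $P_{d-1}$.

Some parent $y$ has $P_{d-1}$. Let $y'$ be a parent by an arrow of another color. By (C), there are ascending paths of one length $l$ from $y$ and $y'$ to a common vertex $z$. By induction, $l\le d-1$ and $z$ has $P_{d-1-l}$. So $y'$ has $P_{d-1}$.

If $x$ had both $P_d$ and $P_{d'}$ with $d<d'$, then climbing $d$ steps along the longer path would show that $u$ has a parent.
\end{proof}

Call this length the \emph{depth}. Let $X_{\le d}$ and $B_{\le d}$ be the subgraphs on the vertices of depth at most $d$. We construct compatible isomorphisms $X_{\le d}\cong B_{\le d}$ that preserve all $\ep_k$ and $\ph_k$, as computed in $X$ and in $B$. The case $d=0$ holds by the choice of $\lambda$.

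Suppose the isomorphism is given for $d$, and use it to identify the two subgraphs. In both graphs, the vertices of depth $d+1$ are the vertices $\F iy$, where $y$ has depth $d$ and $\ph_i(y)>0$. For two such pairs $(y,i)$ and $(y',j)$ we claim that
\begin{equation}\label{eq:glue}
\F iy=\F jy'\ \text{ in }X\quad\Longleftrightarrow\quad \F iy=\F jy'\ \text{ in }B.
\end{equation}
If $i=j$, both sides say that $y=y'$. So let $i\ne j$.

Suppose that $x=\F iy=\F jy'$ in $X$. By (C) we may assume that $x$ satisfies $\R_{ij}(\nu)$. The vertices $x_1=y',x_2,\dots,z_m$ of \eqref{eq:path} lie in $X_{\le d}$. Hence the vertex $\bar x=\F jy'$ of $B$ satisfies the hypotheses of Proposition \ref{prop:rec} in its $\{i,j\}$-component. So (R3) holds at $\bar x$ as well as at $x$. This means that the same word in the operators $\E k$ takes both $\E i\bar x$ and $y$ to $z_m$. These operators are injective where defined, so $\E i\bar x=y$.

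Conversely, suppose that $\bar x=\F iy=\F jy'$ in $B$. By Proposition \ref{prop:ex} we may assume that
\[
\ep_j(y)=\ep_j(\bar x)-a_{ji}\ge1-a_{ji}.
\]
Let $x=\F iy$ in $X$. By \eqref{eq:bound}, $\ep_j(x)\ge\ep_j(y)+a_{ji}\ge1$. So $x=\F jy''$ in $X$ for some $y''$ of depth $d$. By the implication already proved, $\F jy''=\bar x$ in $B$. Hence $y''=y'$, which proves \eqref{eq:glue}.

Thus the isomorphism extends to depth $d+1$. It preserves $\ep_k$, which depends only on the part of the graph above a vertex. Along an $i$-arrow, $\ph_k-\ep_k$ changes by $-a_{ki}$ in both graphs, by (S2) if $k\ne i$ and trivially if $k=i$. So $\ph_k$ is preserved too. This completes the induction and, with \S\ref{sec:ex}, the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:list}}
We return to $I=\{i,j\}$ and the notation of \S\ref{sec:ex}.

\subsection{Proof of (1) and (2)}
By (K2), the map $\nu\mapsto\F{k_1}^{\nu_1}\cdots\F{k_m}^{\nu_m}u_\infty$ is a bijection from the admissible sequences to the elements $y\in B(\infty)$ with $\ep_i(y)=0$ and $\ep_j(y)=1$. By (K3), $*$ maps this set bijectively to $B(\Lambda_j)\setminus\{u_{\Lambda_j}\}$. This proves (1).

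A vertex with two parents satisfies at least one relation, and at most one for each order of the colors. Suppose that it satisfies $\R_{ij}(\nu)$. By \S\ref{sec:pfrec}, $i$ leads at it in every realization if $m\le N-2$, and in some realization if $m=N-1$. The same holds with $i$ and $j$ exchanged. Two colors cannot lead in the same realization, which proves (2).

\subsection{Proof of (3)}\label{sec:real}
Let $\nu$ be admissible, and take $T=m$. Put $\rho=\Lambda_i+\Lambda_j$ and
\[
\xi_n=\langle h_{k_n},s_{k_{n-1}}\cdots s_{k_0}\rho\rangle\qquad(0\le n\le m).
\]
The word $s_{k_m}\cdots s_{k_0}$ is reduced, because $m<N$. So $(\xi_m,\dots,\xi_0,0,\dots)$ is the string datum, for $(k_m,k_{m-1},\dots)$, of the extremal vertex of $B(\rho)$ of weight $s_{k_m}\cdots s_{k_0}\rho$. By (K1), $w=\sum_n\xi_n\delta_n$ belongs to $B(\infty)$. Since $s_{k_{n-1}}\cdots s_{k_0}\rho=\rho-\sum_{l<n}\xi_l\alpha_{k_l}$, we have
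\[
\sigma_n(w)=1\quad(0\le n\le m),\qquad \sigma_t(w)=0\quad(t<0).
\]
Define $x_m=w$ and $x_{n-1}=\F{k_n}^{\nu_n}x_n$. Choose $\lambda$ so large that these elements lie in $B(\lambda)$, and put $\mu=(1,1)$. Then $w^\mu$ is a highest weight element.

We show by descending induction that $x_n$ agrees with $w$ at the positions $\le n$, and that $\ep_{k_n}(x_n)=1$. Suppose this holds for $n,\dots,m$, where $n\ge1$. Then $n$ is a peak of $x_n$, so $\F{k_n}^{\nu_n}$ changes only positions $\ge n$. By \eqref{eq:trunc},
\[
x_{n-1}^\mu=\F{k_n}^{\nu_n}\cdots\F{k_m}^{\nu_m}w^\mu.
\]
So $\ep_{k_{n-1}}(x_{n-1})\le1$ by \eqref{eq:string}. Equality holds because $\sigma_{n-1}(x_{n-1})=1$.

Thus $x=x_0$ satisfies (R1). In Lemma \ref{lem:wave} for $z_0=w$ we have $t_n=n$, so (R2) holds. By Proposition \ref{prop:rec}, $x$ satisfies $\R_{ij}(\nu)$.

\subsection{Proof of (4)}
Let $N=\infty$, let $\nu$ be admissible and concave, and let $x$ be the vertex of \S\ref{sec:real}. Write sequences supported on $\{0,\dots,m\}$ as $w-\sum_nH_n\delta_n$. Then
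\begin{equation}\label{eq:gap}
\sigma_l-\sigma_{l-2}=c_lH_{l-1}-H_{l-2}-H_l\qquad(2\le l\le m).
\end{equation}

We first check that $x=w+\sum_n\nu_n\delta_n$. Suppose that $H_l=0$ for $l<n$, that $-\nu_n<H_n\le0$, and that $H_l=-\nu_l$ for $l>n$. Then $\sigma_n\ge1$, and all values to the left of $n$ are at most $1$. By concavity and \eqref{eq:gap}, we have $\sigma_n>\sigma_{n+2}\ge\sigma_{n+4}\ge\cdots$. So $\F{k_n}$ acts at the position $n$, as required.

Along an ascending path from $x$, only the positions $0,\dots,m$ are fired. The number $H_n$ starts at $-\nu_n$ and increases by one each time $n$ is fired. By \eqref{eq:gap} and \eqref{eq:fire}, the following hold for $2\le l\le m$.
\begin{enumerate}
\item[(a)] Just after $l$ is fired, $H_l\le c_lH_{l-1}-H_{l-2}$.
\item[(b)] Just before $l-2$ is fired, $H_l\ge c_lH_{l-1}-H_{l-2}$.
\end{enumerate}
Take a confluence at $x$. Let $\mathsf P$ be its path that starts with $\E i$, and $\mathsf Q$ the path that starts with $\E j$. Their first steps fire $0$ and $1$, respectively. They fire each position equally often, since they have the same end.

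For a number $K_l$ indexed by $l$, put $\hat K_l=K_l/\sqrt{c_l}$. Call a sequence of integers $(K_0,\dots,K_n)$ \emph{convex} if
\[
K_0=0,\qquad K_1\ge0,\qquad K_l\ge c_lK_{l-1}-K_{l-2}\quad(2\le l\le n).
\]
Since $c_0c_1\ge4$, induction gives $\hat K_l\ge2\hat K_{l-1}-\hat K_{l-2}\ge\hat K_{l-1}\ge0$ for such a sequence.

\begin{Lem}\label{lem:P}
Let $(K_0,\dots,K_n)$ be convex with $1\le n\le m$, and put $L_l=K_l-H_l$. At any vertex of $\mathsf P$ after $x$, if $n$ has been fired and $L_{n-1}\ge0$, then $\hat L_n>\hat L_{n-1}$.
\end{Lem}

\begin{proof}
Use induction on $n$. The case $n=1$ is vacuous, because $L_0<0$ after the first step. Let $n\ge2$. As $L_{n-1}$ never increases along $\mathsf P$, it suffices to treat a vertex reached by firing $n$. There, (a) gives $L_n\ge c_nL_{n-1}-L_{n-2}$.

The position $n-1$ has been fired. Otherwise (a) and concavity would give $H_n\le-c_n\nu_{n-1}+\nu_{n-2}\le-\nu_n$, although $n$ has been fired. Hence $\hat L_{n-2}<\hat L_{n-1}$. This follows by induction if $L_{n-2}\ge0$, and it is trivial otherwise. Therefore $\hat L_n\ge2\hat L_{n-1}-\hat L_{n-2}>\hat L_{n-1}$.
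\end{proof}

For $n=1,\dots,m$ we now construct a convex sequence $(K_0,\dots,K_n)$, together with a step of $\mathsf Q$ that raises $H_{n-1}$ from $K_{n-1}$ to $K_{n-1}+1$ at a moment when $H_n=K_n$.

For $n=1$, take the first step of $\mathsf Q$ that fires $0$. It exists because $\mathsf P$ fires $0$. At that moment $H_1\ge0$, and we call this value $K_1$.

Suppose that the construction is done for some $n<m$. Put $K'=c_{n+1}K_n-K_{n-1}$. Then $(K_0,\dots,K_n,K')$ is convex, so $K'\ge0$. By (b), we have $H_{n+1}\ge K'$ at the chosen step, and hence at the common end of the two paths. In particular, $\mathsf P$ has fired $n+1$. Apply Lemma \ref{lem:P} to $(K_0,\dots,K_n,K')$ at the end. There $L_{n+1}\le0$, so $L_n<0$. Thus a later step of $\mathsf Q$ raises $H_n$ from $K_n$ to $K_n+1$. Let $K_{n+1}$ be the value of $H_{n+1}$ at that step. Then $K_{n+1}\ge K'$, and the construction continues.

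At the common end we therefore have $H_n\ge K_n+1\ge1$ for $0\le n<m$, and $H_m\ge K_m\ge0$. The length of the confluence is $\sum_{n=0}^m(H_n+\nu_n)\ge|\nu|+m$.\qed

\end{document}
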